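\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\p{\partial}
\def\dv{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{On uniform bounds for Kolmogorov flows\\ in an infinite cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been a long-standing question whether a two dimensional viscous flow in the cylinder $\R\times\T$, driven by Kolmogorov's force, remains bounded when its initial velocity is merely bounded. We prove that it does, for every smooth shear force of zero mean and with no smallness condition. As far as we know, only the unforced case had been settled. We also bound the eventual size of the flow in terms of the force and the large scale averages of the data. In particular, the global attractor in a long periodic box is bounded in $L^\infty$ independently of the length of the box.
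\end{abstract}

\section{Introduction}

In a bounded planar domain, the energy inequality and the Poincar\'e inequality show that a viscous flow driven by a bounded force stays bounded. The resulting estimate deteriorates as the domain grows, and in an unbounded domain it is lost altogether. The force then does work at every location, while viscosity is almost powerless against long waves. In two dimensions this is a real concern, since energy tends to move to large scales. The standard test case is Kolmogorov's flow, driven by the force $(A\sin 2\pi y,0)$. Meshalkin and Sinai \cite{MS} showed that it is unstable to long waves when $A$ is large. Nepomnyashchy \cite{Ne} and Sivashinsky \cite{Si} described this instability as a negative effective viscosity acting on the transverse mean flow.

Non-decaying solutions of the planar Navier-Stokes equations have been studied for some time. They exist globally by the work of Giga, Matsui and Sawada \cite{GMS}. Zelik obtained bounds independent of time when long waves are damped, either by no-slip walls \cite{Z1} or by Ekman friction \cite{Z2}. In the cylinder $\R\times\T$ there is no such damping. There Afendikov and Mielke \cite{AM} proved global existence under Kolmogorov's force, with a bound that grows with time. When there is no force, Gallay and Slijep\v cevi\'c \cite{GS1,GS2} proved that bounded data produce uniformly bounded solutions. Their proof shows that the vorticity tends to zero and the flow becomes laminar, which cannot be expected of a strongly forced flow. To our knowledge the following question has remained open: \textit{does a Kolmogorov flow in $\R\times\T$ with bounded initial velocity stay bounded for all time?}

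In this paper we give an affirmative answer. Let $\T=\R/\mathbb Z$, write $(x,y)\in\R\times\T$, and denote by $\av f$ the average of $f$ in $y$. We consider
\begin{equation}\label{ns}
\p_tu+u\cdot\nabla u+\nabla P=\Delta u+F(y,t)e_1,\qquad \dv u=0 .
\end{equation}
Here $F$ is smooth on $\T\times\R$, it is bounded together with each of its derivatives, and $\av F=0$. The size of $F$ is arbitrary, so the normalization of the viscosity and of the period is no restriction. Solutions are mild, that is,
\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}\big(Fe_1-\mathbb P\dv(u\otimes u)\big)\,ds,
\end{equation}
where $\mathbb P$ is the Leray projection. To a bounded divergence free field $u_0$ we attach the two numbers
\[
\kappa=\av{u_{0,1}},\qquad
\beta=\limsup_{R\to\infty}\ \sup_{x}\Big|\frac1R\int_x^{x+R}\av{u_{0,2}}\,dx'\Big| .
\]
The flux $\kappa$ is independent of $x$ by incompressibility. Our main result is:

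\begin{thm}\label{th1}
There are constants $C$ and $K$, depending only on $F$, with the following property. For every divergence free $u_0\in L^\infty(\R\times\T)$ the mild solution of \eqref{ns} is global, and
\begin{align}
\sup_{t\ge0}\|u(t)\|_\infty&\le C(1+\|u_0\|_\infty)^6,\label{b1}\\
\limsup_{t\to\infty}\|u(t)\|_\infty&\le|\kappa|+\max\{K,\tfrac43\beta\}.\label{b2}
\end{align}
\end{thm}

The numbers $\kappa$ and $\beta$ cannot be removed from \eqref{b2}. Indeed, \eqref{ns} has a solution $(\kappa+U(\mu,y,t),\mu)$ for every $\kappa$ and $\mu$; see \eqref{U}. We make no claim that the exponent $6$ is optimal, and we do not treat forces depending on $x$.

The proof starts from an observation of Lei, Ren and Zhang \cite{LRZ}, made in their Liouville theorem for axially symmetric ancient solutions periodic along the axis. Periodicity and incompressibility turn the velocity in the unbounded direction into the derivative of a bounded stream function in the periodic direction. The drift is then harmless at large scales, where the domain has lower dimension. Here this reads $u_1=-\psi_y$. The same structure of $u_1$, and the splitting of the flow into a mean and an oscillating part, are also used in \cite{AM,GS1,GS2}. From Section 4 of \cite{LRZ} we further take the idea of an energy estimate whose weight solves an auxiliary backward equation.

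Let us explain what has to be added. The only quantity that can become large is the transverse mean flow $m=\av{u_2}$, which satisfies no maximum principle. Where $|m|$ is large, the fluid is swept across the force, and the force nearly averages out. The stream function then allows us to rewrite the equation for $m$ as
\[
m_t=(am_x+\ell_x+q)_x,
\]
where $a$ is close to $1$, and $\ell$ and $q$ are respectively linear and quadratic in the distance from laminar flow. Where $|m|$ is moderate the flow may be turbulent, and little is known about it. We therefore use a weight which diffuses with the coefficient $a$ and is absorbed wherever $|m|$ is moderate. Such a weight spends only a bounded time in the turbulent region, however long the evolution lasts. The extra derivative on $\ell$ is essential. It lets us control all errors by the dissipation of the Fisher information of the weight, which is integrable in time. The dissipation of its entropy need not be.

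Our second theorem concerns ancient solutions, namely solutions on $(-\infty,0]$ which satisfy the integral equation from every starting time.

\begin{thm}\label{th2}
Let $u$ be a bounded mild ancient solution of \eqref{ns} which is periodic in $x$, with any period $L$. Let $(\kappa,\mu)$ be its mean over a period cell. Then
\[
|u|\le|\kappa|+\max\{K,\tfrac43|\mu|\},
\]
where $K$ depends only on $F$. In particular, if $F$ is independent of time, the global attractor of \eqref{ns} on $(\R/L\mathbb Z)\times\T$, in the class of velocities of zero mean, is bounded in every $C^j$ uniformly in $L$.
\end{thm}

For comparison, the energy inequality bounds the root mean square velocity on this attractor only by $CL$. Estimates of the dimension of the attractor in long boxes are known \cite{Zi}, but we know of no earlier bound on the velocity that is independent of $L$. Bounds of this kind have long been sought in extended chaotic systems; see \cite{Ot} for the Kuramoto-Sivashinsky equation.

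The paper proceeds as follows. Section 2 shows that the vorticity is much smaller than the square root of the maximal velocity. Section 3 contains the weighted estimate for $m$. Theorem \ref{th1} is proved in Section 4, and Theorem \ref{th2} in Section 5.

\section{Maximum estimate for the vorticity}

Throughout, $C$ and $c$ are positive constants depending only on $F$. The parameter $M$ satisfies $M\ge M_*$, where $M_*$ depends only on $F$ and will be enlarged finitely many times. We write $\|f\|=\av{|f|^2}^{1/2}$, which is a function of $(x,t)$, and $\|f\|_\infty$ for the supremum in space.

We use the standard local theory in $L^\infty$; see \cite{GIM} and \cite[Section 4]{KNSS}, to which the force only adds a smooth bounded term. If $\|u(t_0)\|_\infty\le A$ with $A\ge1$, a unique mild solution exists on $[t_0,t_0+cA^{-2}]$. It is smooth for $t>t_0$, and
\begin{equation}\label{local}
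\|\nabla^ju(t)\|_\infty\le C_jA(t-t_0)^{-j/2},\qquad j\ge0 .
\end{equation}
Hence a solution can be continued as long as it is bounded. Moreover, if $|u|\le M$ on $[t_0-cM^{-2},T]$, then on $[t_0,T]$ we have
\begin{equation}\label{H1}
|u|\le M,\qquad|\nabla^ju|\le C_jM^{j+1}\quad(j\ge1).
\end{equation}

On fields independent of $y$, the operator $\mathbb P\dv$ has zero first component. Averaging \eqref{mild} in $y$ therefore shows that $\av{u_1}=\kappa$ for all time. The change of frame $u\mapsto u(x+\kappa t,y,t)-\kappa e_1$ preserves \eqref{mild}. So \textit{we assume from now on that $\kappa=0$}. Then there is a periodic function $\psi$ with $\av\psi=0$ such that
\begin{equation}\label{stream}
u_1=-\psi_y,\qquad u_2=m+\psi_x,\qquad m=\av{u_2}.
\end{equation}
The vorticity $\omega=\p_xu_2-\p_yu_1$ equals $m_x+\Delta\psi$, and $\av\omega=m_x$. The Green function of $\Delta$ on functions of zero mean in $y$ is integrable, and so is its gradient. Thus
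\begin{equation}\label{BS}
|m_x|+|\psi|+|\nabla\psi|\le C\|\omega(t)\|_\infty .
\end{equation}
With $\mathcal L=\p_t+u\cdot\nabla-\Delta$, the equations for $\omega$ and $m$ are
\begin{equation}\label{eqs}
\mathcal L\omega=-F_y,\qquad m_t-m_{xx}=-\tau_x,\qquad
\tau=-\av{\psi_x\psi_y},\qquad\tau_x=\av{u_1\omega}.
\end{equation}

\begin{lem}\label{lem-vort}
Assume \eqref{H1} on $[t_0,T]$. Let $\Lambda\ge1$ be such that $|\omega|\le\Lambda$ there. Then for $t\in[t_0,T]$,
\[
\|\omega(t)\|_\infty\le CM^{1/32}\Big((\Lambda M)^{1/4}+e^{-c(t-t_0)/M^2}\|\omega(t_0)\|_\infty\Big).
\]
\end{lem}

\begin{proof}
We first remove the force from the region where $|m|\gg\Lambda$. Put
\[
h(\mu)=\frac{\mu}{\Lambda^2+\mu^2},\qquad n(\mu)=1-\mu h(\mu)=\frac{\Lambda^2}{\Lambda^2+\mu^2},\qquad \zeta=\omega+h(m)F .
\]
Below, $h$, $h'$, $h''$ and $n$ are evaluated at $m$. Let $G$ be the primitive of $F$ in $y$ with $\av G=0$. By \eqref{eqs}, $(\p_t-\p_x^2)h(m)=-h'\tau_x-h''m_x^2$. Hence $\mathcal L\zeta=\dv\mathbf S$, where
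\[
\mathbf S=hF\,(-\psi_y,\psi_x)-\big[nF+h(F_y-G_t)+(h'\tau_x+h''m_x^2)G\big]e_2 .
\]
We have $|h|\le n^{1/2}/\Lambda$, $|h'|\le n/\Lambda^2$ and $|h''|\le Cn/\Lambda^3$. Also $|\tau_x|\le C\Lambda^2$ by \eqref{BS} and \eqref{eqs}. Therefore
\begin{equation}\label{Sb}
|\mathbf S|^2\le Cn,\qquad|\zeta-\omega|\le C,\qquad|\nabla\zeta|\le CM^3 .
\end{equation}

Next, both $\zeta$ and $n\zeta$ are divergences of bounded fields:
\begin{align}
\zeta&=\dv\mathbf A,&\mathbf A&=(u_2,\,-u_1+hG),&|\mathbf A|&\le CM,\label{A}\\
n\zeta&=\dv\mathbf B,&\mathbf B&=\Big(\Lambda\arctan\frac m\Lambda,\ n\int_0^y(\zeta-m_x)\,dy'\Big),&|\mathbf B|&\le C\Lambda.\label{B}
\end{align}
The field $\mathbf B$ is periodic in $y$ because $\av\zeta=m_x$.

Fix $p=384$, $\delta=M^{-4}$ and $x_0\in\R$. Let $\phi=\pi^{-1}\delta\operatorname{sech}\big(\delta(x-x_0)\big)$. Then $\int\phi=1$, $|\phi'|\le\delta\phi$ and $|\phi''|\le\delta^2\phi$. With integrals over $\R\times\T$, set
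\[
E=\int\phi\zeta^p,\quad E_1=\int\phi\zeta^{p+2},\quad E_2=\int\phi n\zeta^{p+2},\quad D=\int\phi\zeta^{p-2}|\nabla\zeta|^2 .
\]
Testing \eqref{A} and \eqref{B} by $\phi\zeta^{p+1}$ gives
\[
E_1\le CM\big((E_1D)^{1/2}+\delta(E_1+1)\big),\qquad
E_2\le C\Lambda\big((E_1D)^{1/2}+\delta(E_1+1)\big).
\]
Since $M$ is large, it follows that
\begin{equation}\label{E12}
E\le E_1+1\le C(M^2D+1),\qquad E_2\le C\Lambda(MD+1).
\end{equation}

Now test $\mathcal L\zeta=\dv\mathbf S$ by $\phi\zeta^{p-1}$. Using \eqref{Sb}, $|u_1|\le M$ and Young's inequality, we get
\[
E'+D\le CM\delta(E+1)+C\int\phi\,n\zeta^{p-2}.
\]
By \eqref{E12}, the first term on the right is at most $\frac14D+C$. For the second, let $\lambda=C_1(\Lambda M)^{1/4}$ and use $n\zeta^{p-2}\le\lambda^{-4}n\zeta^{p+2}+\lambda^{p-2}$. If $C_1$ is large, \eqref{E12} bounds this term by $\frac14D+C\lambda^p$. One more use of \eqref{E12} yields $E'+cM^{-2}E\le C\lambda^p$. Thus
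\[
E(t)\le e^{-c(t-t_0)/M^2}\big(\|\omega(t_0)\|_\infty+C\big)^p+CM^2\lambda^p .
\]

Finally, suppose that $\sigma=|\zeta(x_0,y_0,t)|\ge1$. By \eqref{Sb}, $|\zeta|\ge\sigma/2$ on a disc of radius $cM^{-3}$ about $(x_0,y_0)$. On this disc $\phi\ge cM^{-4}$. Hence $\sigma^p\le CM^{10}E(t)$. As $12/p=1/32$, the lemma follows.
\end{proof}

\begin{cor}\label{cor-vort}
There is $C_0$, depending only on $F$, such that
\begin{equation}\label{H2}
|\omega|\le C_0M^{3/8}
\end{equation}
holds in each of the following situations:

\noindent(i) on $[t_0,T]$, if \eqref{H1} holds there and $\|\omega(t_0)\|_\infty\le M^{1/3}$;

\noindent(ii) for all large $t$, if \eqref{H1} holds for all large $t$;

\noindent(iii) on $(-\infty,0]$, if \eqref{H1} holds there.
\end{cor}

\begin{proof}
In case (i), apply Lemma \ref{lem-vort} with $\Lambda=1+\sup|\omega|$. In case (iii), do the same and let $t_0\to-\infty$. In case (ii), apply it on $[t_0,\infty)$, let $t\to\infty$ and then $t_0\to\infty$, and denote by $\Lambda$ the number $1+\limsup_{t\to\infty}\|\omega(t)\|_\infty$. In every case $\Lambda\le CM^{1/32}\big((\Lambda M)^{1/4}+M^{1/3}\big)$, which gives $\Lambda\le CM^{3/8}$.
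\end{proof}

\section{Weighted energy estimate for $m$}

In this section we assume \eqref{H1} and \eqref{H2} on a finite interval $[t_0,T]$. The point is that no constant depends on $T-t_0$.

We begin with the laminar flows. For $\mu\in\R$, let
\begin{equation}\label{U}
U(\mu,\cdot,t)=\int_0^\infty e^{s(\p_y^2-\mu\p_y)}F(\cdot,t-s)\,ds,\quad\text{so that}\quad U_t+\mu U_y-U_{yy}=F .
\end{equation}
Since $\av F=0$, the integral converges exponentially. All derivatives of $U$ in $(y,t)$ are bounded uniformly in $\mu$. The identity $\mu U_y=F-U_t+U_{yy}$, together with $\av U=0$, then shows that they are $O(|\mu|^{-1})$. The function $\p_\mu^iU$ is the bounded solution of zero mean of the same equation with right side $-i\,\p_y\p_\mu^{i-1}U$. By induction, it is $O(|\mu|^{-1-i})$, together with its derivatives in $(y,t)$.

Choose a smooth $\chi$ with $0\le\chi\le1$, $\chi(s)=0$ for $|s|\le\frac14$ and $\chi(s)=1$ for $|s|\ge\frac12$. Define $\Xi(\mu,y,t)$ and $W(\mu,y,t)$ by
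\[
\Xi_y=-\chi(\mu/M)\,U,\qquad\av\Xi=0,\qquad W=\Xi_{yy}.
\]
Then, for all $\mu$,
\begin{equation}\label{Xi}
|\p_\mu^i\p_y^j\Xi|\le C_{ij}M^{-1-i},\qquad W_t+\mu W_y-W_{yy}=-\chi(\mu/M)F_y .
\end{equation}
From now on $\Xi$, $W$ and their partial derivatives are evaluated at $\mu=m(x,t)$. We measure the distance from laminar flow by
\[
\varphi=\psi-\Xi,\qquad\eta=\omega-W,\qquad\rho=\|\nabla\varphi\| .
\]
Note that $\av\varphi=0$ and $\av\eta=m_x$. So Poincar\'e's inequality, \eqref{BS} and \eqref{H2} give
\begin{equation}\label{basic}
\|\varphi\|\le\rho,\qquad m_x^2\le\|\eta\|^2\le m_x^2+\|\eta_y\|^2,\qquad\rho+|\eta|+|u_1|\le CM^{3/8}.
\end{equation}

\begin{lem}\label{lem-form}
The mean flow satisfies
\begin{equation}\label{meq}
m_t=(am_x+\ell_x+q)_x,
\end{equation}
where
\begin{gather}
|a-1|\le CM^{-3},\qquad|a_x|\le CM^{-4}|m_x|,\label{ab}\\
|\ell|+|\ell_x|\le CM^{-1}\rho,\qquad|q|\le\rho^2+CM^{-2}|m_x|\rho .\label{lq}
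\end{gather}
Moreover,
\begin{gather}
\mathcal L\eta=-\big(1-\chi(m/M)\big)F_y+S,\qquad\|S\|\le CM^{-1}(\rho+\|\eta\|),\label{etaeq}\\
\|\Delta\varphi\|\le C\|\nabla\eta\|+CM^{-2}|m_x| .\label{phieq}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eqs}, $-\tau=\av{(\varphi_x+\Xi_\mu m_x)(\varphi_y+\Xi_y)}$. Put
\[
a=1+\av{\Xi_y\Xi_\mu},\qquad\ell=\av{\Xi_y\varphi},\qquad q=\av{\varphi_x\varphi_y}+2\av{\Xi_\mu\varphi_y}m_x .
\]
Since $\ell_x=\av{\Xi_y\varphi_x}-\av{\Xi_\mu\varphi_y}m_x$, we obtain $-\tau=(a-1)m_x+\ell_x+q$. This is \eqref{meq}. The bounds \eqref{ab} and \eqref{lq} follow from \eqref{Xi} and \eqref{basic}.

By \eqref{eqs} and \eqref{Xi}, the equation in \eqref{etaeq} holds with
\[
S=-(\varphi_x+\Xi_\mu m_x)W_y+W_\mu(\tau_x-u_1m_x)+W_{\mu\mu}m_x^2 .
\]
Because $\av{\Xi_yW}=0$, we have $\tau_x=\av{u_1\eta}-\av{\varphi_yW}$. So $|\tau_x|\le CM^{3/8}\|\eta\|+C\rho$, and the bound on $S$ follows. Finally, $m_{xx}=\av{\eta_x}$ gives
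\[
\Delta\varphi=(\eta-\av\eta)-\Xi_\mu\av{\eta_x}-\Xi_{\mu\mu}m_x^2,
\]
which implies \eqref{phieq}.
\end{proof}

Now we construct the weight. Choose a smooth $\theta$ with $0\le\theta\le1$, $\theta(s)=1$ for $|s|\le\frac12$ and $\theta(s)=0$ for $|s|\ge\frac34$. Put $V=M^{-1}\theta(m/M)$. For $x_0\in\R$, let $g(x,t)$ be the bounded solution of the backward problem
\begin{equation}\label{g}
-g_t=(ag_x)_x-Vg,\qquad g(x,T)=\frac1{\pi\sqrt M}\operatorname{sech}\frac{x-x_0}{\sqrt M}.
\end{equation}
The quotient $g/g(\cdot,T)$ solves a uniformly parabolic equation with smooth bounded coefficients and final value $1$. So on $[t_0,T]$ it lies between two positive constants and has bounded derivatives. These bounds may depend on $T-t_0$ and $M$. We use them only to justify integrations by parts and to know that the integrals below are finite. We write $\int$ for $\int_\R dx$ and $\iint$ for $\int_{t_0}^T\int_\R dx\,dt$. Integrating \eqref{g} gives
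\begin{equation}\label{mass}
\int g(t_0)+\iint Vg=1,\qquad\text{and hence}\qquad\iint_{\{|m|\le M/2\}}g\le M .
\end{equation}

The next lemma adapts the classical formula for the decay of the Fisher information along the heat flow; see \cite{Mc}.

\begin{lem}\label{lem-fisher}
We have
\[
\iint\Big(\frac{g_{xx}^2}g+\frac{g_x^4}{g^3}\Big)\le CM^{-1}+CM^{-15}\iint gm_x^2 .
\]
\end{lem}

\begin{proof}
Let $f=\sqrt g$ and $s=T-t$. Then $f_s=(af_x)_x+af_x^2/f-Vf/2$. Multiply by $-f_{xx}$ and use
\[
\int\frac{af_x^2f_{xx}}f=\frac13\int\frac{af_x^4}{f^2}-\frac13\int\frac{a_xf_x^3}f .
\]
This gives
\[
\frac12\frac d{ds}\int f_x^2+\int a\Big(f_{xx}^2+\frac{f_x^4}{3f^2}\Big)
=\int\Big(-a_xf_xf_{xx}+\frac{a_xf_x^3}{3f}+\frac12Vff_{xx}\Big).
\]
By Young's inequality, the right side is at most half of the second integral on the left plus $C\int(a_x^4+V^2)g$. At $s=0$ we have $\int f_x^2\le M^{-1}$. Also $\iint V^2g\le M^{-1}$ by \eqref{mass}, and $a_x^4\le CM^{-15}m_x^2$ by \eqref{ab} and \eqref{basic}. It remains to note that $g_{xx}^2/g+g_x^4/g^3\le24(f_{xx}^2+f_x^4/f^2)$.
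\end{proof}

We can now prove the central estimate of the paper.

\begin{prop}\label{prop}
For every $y\in\T$,
\[
|u(x_0,y,T)|\le\Big|\int g(t_0)m(t_0)\Big|+\frac34M\Big(1-\int g(t_0)\Big)+CM^{7/8}.
\]
\end{prop}

\begin{proof}
Introduce the normalized quantities
\begin{gather*}
I=M\iint\Big(\frac{g_{xx}^2}g+\frac{g_x^4}{g^3}\Big),\qquad X=M^{-2}\iint gm_x^2,\\
Y=M^{-5/4}\iint g\|\nabla\eta\|^2,\qquad Z=M^{-5/4}\iint g\rho^2,
\end{gather*}
and let $N=1+I+X+Y+Z$, which is finite. We will show that $N\le C$. By Lemma \ref{lem-fisher},
\begin{equation}\label{I}
I\le C+CM^{-12}N .
\end{equation}
By \eqref{basic},
\begin{equation}\label{moments}
\iint g\rho^4\le CM^2Z,\qquad\iint g\|\eta\|^2\le M^2N,\qquad\iint g\|\eta\|^4\le CM^{11/4}N .
\end{equation}

\medskip
{\it Step 1. Bound for $Z$.} Integration by parts gives
\[
\iint g\rho^2=-\iint g\av{\varphi\Delta\varphi}+\frac12\iint g_{xx}\|\varphi\|^2 .
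\]
By \eqref{phieq}, \eqref{moments} and the Cauchy-Schwarz inequality,
\[
Z\le CZ^{1/2}\big(Y^{1/2}+M^{-13/8}X^{1/2}+M^{-3/4}I^{1/2}\big).
\]
Therefore
\begin{equation}\label{Z}
Z\le CY+CM^{-1}N .
\end{equation}

\medskip
{\it Step 2. Bound for $Y$.} Test \eqref{etaeq} by $g\eta$ and use \eqref{g}. Only $u_1$ contributes to the transport term, and $\frac12\av{u_1\eta^2}=\av{\psi\eta\eta_y}$ by \eqref{stream}. We find that $M^{5/4}Y\le T_1+T_2+T_3+T_4$, where
\begin{align*}
T_1&=\frac12\int g\|\eta\|^2\Big|_{t=t_0}+\frac12\iint Vg\|\eta\|^2,&
T_2&=\iint g\big(1-\chi(m/M)\big)\av{F\eta_y},\\
T_3&=\iint g_x\big(\av{\psi\eta\eta_y}+(a-1)\av{\eta\eta_x}\big),&
T_4&=\iint g\av{S\eta}.
\end{align*}
By \eqref{basic} and \eqref{mass}, $T_1\le CM^{3/4}$. The integrand of $T_2$ vanishes unless $|m|\le M/2$. So \eqref{mass} gives $T_2\le\frac14M^{5/4}Y+CM$. By \eqref{etaeq} and \eqref{moments}, $T_4\le CMN$. In $T_3$ we write $\psi=\varphi+\Xi$ and use \eqref{Xi}, \eqref{basic} and \eqref{ab}:
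\begin{align*}
T_3&\le C\iint|g_x|\big(M^{3/8}\rho+M^{-1}\|\eta\|\big)\|\nabla\eta\|\\
&\le\frac14M^{5/4}Y+C\iint\frac{g_x^2}g\big(M^{3/4}\rho^2+M^{-2}\|\eta\|^2\big)\\
&\le\frac14M^{5/4}Y+CM^{5/4}(IZ)^{1/2}+CN .
\end{align*}
The last line follows from the Cauchy-Schwarz inequality and \eqref{moments}. Altogether,
\begin{equation}\label{Y}
Y\le C(IZ)^{1/2}+CM^{-1/4}N .
\end{equation}

\medskip
{\it Step 3. The error terms in \eqref{meq}.} H\"older's inequality, \eqref{basic} and \eqref{moments} give
\begin{align*}
\iint|g_{xx}|\rho&\le(M^{-1}I)^{1/2}(M^{5/4}Z)^{1/2}\le M^{1/8}N,\\
\iint|g_x|\rho^2&\le(M^{-1}I)^{1/4}\Big(\iint g\rho^{8/3}\Big)^{3/4}\le CM^{7/8}N,\\
\iint|g_x||m_x|\rho&\le(M^{-1}I)^{1/4}\Big(\iint gm_x^4\Big)^{1/4}(M^{5/4}Z)^{1/2}\le CM^{17/16}N .
\end{align*}
In view of \eqref{lq}, it follows that
\begin{equation}\label{err}
\iint\big(|g_{xx}\ell|+|g_xq|+|g_xm_x\ell|\big)\le CM^{7/8}N .
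\end{equation}

\medskip
{\it Step 4. Bound for $X$.} Test \eqref{meq} by $gm$. By \eqref{g}, the terms containing $ag_x$ cancel, and
\begin{align*}
\iint gam_x^2&=-\frac12\int gm^2\Big|_{t=t_0}^{t=T}+\frac12\iint Vgm^2-\iint gm_x(\ell_x+q)\\
&\qquad+\iint g_xm_x\ell+\iint m(g_{xx}\ell-g_xq).
\end{align*}
By \eqref{mass}, the first two terms on the right add up to at most $M^2/2$. Since $|\ell_x|+|q|\le CM^{3/8}\rho$, the third is at most $CM^2(XZ)^{1/2}$. By \eqref{err}, the last two are at most $CM^{15/8}N$. Hence
\begin{equation}\label{X}
X\le C+CZ+CM^{-1/8}N .
\end{equation}

\medskip
{\it Step 5. Conclusion.} From \eqref{Z}, \eqref{Y} and Young's inequality, $Y+Z\le CI+CM^{-1/4}N$. With \eqref{I} and \eqref{X}, this gives $N\le C+CM^{-1/8}N$. Since $N$ is finite and $M$ is large, $N\le C$.

Finally, test \eqref{meq} by $g$:
\[
\int g(T)m(T)=\int g(t_0)m(t_0)+\iint Vgm+\iint(g_{xx}\ell-g_xq).
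\]
The last integral is $O(M^{7/8})$ by \eqref{err}. On the support of $V$ we have $|m|\le\frac34M$. So \eqref{mass} bounds the middle integral by $\frac34M(1-\int g(t_0))$ in absolute value. Since $|m_x|\le CM^{3/8}$ and $\int|x-x_0|\,g(T)\le CM^{1/2}$, the left side differs from $m(x_0,T)$ by at most $CM^{7/8}$. Lastly, $|u-me_2|\le CM^{3/8}$ by \eqref{BS}. This proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Recall that $\kappa=0$. The change of frame at most doubles $\|u_0\|_\infty$ and does not alter $\beta$. Undoing it adds at most $|\kappa|$ to the size of the solution.

\begin{proof}[Proof of \eqref{b1}]
Let $A=1+\|u_0\|_\infty$ and $t_0=cA^{-2}$. By \eqref{local}, $|u|\le CA$ on $[0,t_0]$ and $\|\omega(t_0)\|_\infty\le CA^2$. Put $M=C_2A^6$, with $C_2$ so large that
\[
M\ge\max\{M_*,A\},\qquad|u|\le M/2\ \text{ on }[0,t_0],\qquad\|\omega(t_0)\|_\infty\le M^{1/3}.
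\]
Suppose that there is a first time $T>t_0$ with $\|u(T)\|_\infty=M$. Then \eqref{H1} holds on $[t_0,T]$, and so does \eqref{H2} by Corollary \ref{cor-vort}(i). Since $|m(t_0)|\le M/2$, Proposition \ref{prop} gives
\[
M=\|u(T)\|_\infty\le\tfrac34M+CM^{7/8}.
\]
This is impossible if $M_*$ is large. Hence $|u|<M$ throughout the interval of existence, and the solution is global.
\end{proof}

To prove \eqref{b2} we show that, after a long time, the weight sees only the large scale averages of $m$. We need one standard fact. Let $\frac12\le a\le2$, and let $w\ge0$ solve $w_s=(aw_x)_x$ for $s>0$ with $\int w(0)\le1$. Then
\begin{equation}\label{nash}
\int|w(x+\xi,s)-w(x,s)|\,dx\le C\big(|\xi|/\sqrt s\big)^\alpha
\end{equation}
with absolute constants $C$ and $\alpha>0$. This is Nash's H\"older estimate \cite{Na} combined with Aronson's Gaussian upper bound \cite{Ar} for the fundamental solution.

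\begin{lem}\label{lem-av}
There is $\Theta=\Theta(M)$ with the following property. Let $J\ge M$ be an integer and $t_1<\dots<t_{J+1}\le T$. Assume \eqref{H1} and \eqref{H2} on $[t_1,T]$. Suppose that for each $j\le J$ there is $R_j>0$ with
\begin{equation}\label{avg}
\sup_x\Big|\frac1{R_j}\int_x^{x+R_j}m(x',t_j)\,dx'\Big|\le\frac34M,\qquad t_{j+1}-t_j\ge\Theta R_j^2 .
\end{equation}
Then $\|u(T)\|_\infty\le\frac34M+CM^{7/8}$.
\end{lem}

\begin{proof}
Fix $x_0$ and let $g$ solve \eqref{g} on $[t_1,T]$. By \eqref{mass}, there is $j\le J$ such that
\[
\varepsilon:=\int_{t_j}^{t_{j+1}}\!\!\int Vg\le M^{-1}.
\]
Let $w$ solve $-w_t=(aw_x)_x$ on $[t_j,t_{j+1}]$ with $w(t_{j+1})=g(t_{j+1})$. By comparison $w\ge g$. Conservation of mass gives $\int(w-g)(t_j)=\varepsilon$ and $\int w\le1$.

Let $\tilde m$ be the moving average of $m(t_j)$ that appears in \eqref{avg}. By \eqref{nash},
\[
\Big|\int w(t_j)\big(m(t_j)-\tilde m\big)\Big|\le CM\Theta^{-\alpha/2}\le1,
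\]
provided $\Theta$ is large. Consequently,
\[
\Big|\int g(t_j)m(t_j)\Big|\le\frac34M\int w(t_j)+1+M\varepsilon\le\frac34M\int g(t_j)+3 .
\]
Now apply Proposition \ref{prop} with $t_0=t_j$.
\end{proof}

\begin{proof}[Proof of \eqref{b2}]
Put $M=1+\limsup_{t\to\infty}\|u(t)\|_\infty$, which is finite by \eqref{b1}. Suppose that $M>\max\{M_*,\frac43\beta\}$. By \eqref{local} and Corollary \ref{cor-vort}(ii), both \eqref{H1} and \eqref{H2} hold on some interval $[t_1,\infty)$.

By \eqref{eqs},
\[
\frac d{dt}\,\frac1R\int_x^{x+R}m\,dx'=\frac1R\big[m_x-\tau\big]_x^{x+R}.
\]
The function $\|m_x(t)\|_\infty+\|\tau(t)\|_\infty$ is integrable on bounded time intervals, by \eqref{local} and \eqref{b1}. So the number $\beta$ computed from $u(t)$ is the same for every $t$. As $\beta<\frac34M$, we can choose $R_1,t_2,R_2,\dots,t_{J+1}$ successively so that \eqref{avg} holds, with $J=\lceil M\rceil$. Lemma \ref{lem-av} then applies to every $T\ge t_{J+1}$. It gives $M-1\le\frac34M+CM^{7/8}$, which is impossible if $M_*$ is large. Thus \eqref{b2} holds with $K=M_*$.
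\end{proof}

\section{Ancient periodic solutions}

The same lemma controls an ancient periodic solution at all times, because its averages over a period are known in advance.

\begin{proof}[Proof of Theorem \ref{th2}]
We may again assume that $\kappa=0$. By \eqref{eqs}, the average of $m(t)$ over any interval of length $L$ equals $\mu$ for every $t$. Put $M=1+\sup|u|$, and suppose that $M>\max\{M_*,\frac43|\mu|\}$. By \eqref{local} and Corollary \ref{cor-vort}(iii), both \eqref{H1} and \eqref{H2} hold on $(-\infty,0]$.

Given $T\le0$, take $J=\lceil M\rceil$, $R_j=L$ and $t_j=T-(J+1-j)\Theta L^2$. Then \eqref{avg} holds. Since $T$ is arbitrary, Lemma \ref{lem-av} yields $M-1\le\frac34M+CM^{7/8}$, a contradiction. This proves the first assertion with $K=M_*$. Note that $L$ enters only through the choice of the times $t_j$.

For the second assertion, recall that for each fixed $L$ the global attractor is invariant and bounded in $H^2$; see \cite{Te}. So each of its points is the value at $t=0$ of a bounded mild ancient solution with $\kappa=\mu=0$. This solution is bounded by $K$, and \eqref{local} then bounds its derivatives independently of $L$.
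\end{proof}

\end{document}
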